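\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem 3.1}
\newtheorem*{maincor}{Corollary 3.2}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\mA}{\mathbb{A}}
\newcommand{\mK}{\mathbb{K}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fa}{\mathfrak{a}}
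\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dlog}{dlog}
\numberwithin{equation}{section}

\begin{document}

\title[Multiplier ideals and test ideals]{A uniform comparison of \\ multiplier ideals and test ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 13A35, 14F18; Secondary 14B05, 14D07}
\keywords{Multiplier ideal, test ideal, associated prime, F-pure threshold, Higgs bundle, modulo $p$ reduction}

\begin{abstract}
Takagi proved that the multiplier ideal of a pair $(X,\Delta)$ reduces to its test ideal modulo all primes beyond a bound depending on $\Delta$. We prove a comparison which holds, with a single bound on $p$, for all boundaries and all exponents having a given log resolution. Every associated prime of the multiplier ideal modulo the test ideal is the image of a stratum of the resolution, and the coefficients of all the divisors through that stratum lie within $C/p$ below a positive integer. As a corollary, the local F-pure thresholds and F-jumping numbers are constant along a stratification which does not depend on $p$.
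\end{abstract}

\maketitle

\section*{Introduction}

Hara \cite{Ha2} and Smith \cite{Sm} showed that the multiplier ideal of a normal $\mQ$-Gorenstein variety becomes the test ideal in characteristic $p\gg0$. Takagi \cite[Theorem 3.2]{Ta} proved the equality $\tau(X,\Delta)=\cJ(X,\Delta)$ for pairs with $K_X+\Delta$ $\mQ$-Cartier, and Hara and Yoshida \cite{HY} proved it for ideals with exponents. The $\mQ$-Cartier hypothesis was later weakened in \cite{dFDTT} and \cite{CEMS}.

In all these theorems the coefficients are chosen first and the prime afterwards. If $p$ is fixed and the coefficients vary, the two ideals differ. For a single ideal on a smooth variety, Musta\c{t}\u{a} and Zhang \cite{MZ} showed that this happens only for exponents within $O(1/p)$ of a jumping number (see also \cite{Mu2}). Such estimates do not tell us \emph{where} on $X$ the ideals differ. One might expect this locus to move with $p$, because the difference is governed by Hasse invariants \cite{BS}, and the supersingular members of a family change with $p$ and grow in number. The purpose of this paper is to show that the locus, together with all its embedded components, is made of finitely many subvarieties which are fixed in characteristic zero.

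Let $X$ be a normal variety over an algebraically closed field of characteristic zero and $\fa_1,\dots,\fa_l$ nonzero ideal sheaves. Let $\pi:Y\to X$ be a projective resolution with $\fa_i\cO_Y=\cO_Y(-Z_i)$, and $D=\sum D_j$ a reduced simple normal crossing divisor containing the exceptional locus and the supports of the $Z_i$. We say that $(\Delta,t)$ is \emph{resolved by $(Y,D)$} if $t\in\mQ_{\ge0}^l$ and $\Delta$ is an effective $\mQ$-Weil divisor such that $K_X+\Delta$ is $\mQ$-Cartier and $\pi^{-1}_*\Delta$ is supported on $D$. We then write $\fa^t=\prod\fa_i^{t_i}$ and
$$K_Y+B=\pi^*(K_X+\Delta)+\sum t_iZ_i,\qquad B=\sum b_jD_j .$$
A \emph{stratum} of $D$ is an irreducible component of an intersection of some of the $D_j$; the empty intersection $Y$ is included. We call $D_j$ \emph{$\delta$-critical} if $n-\delta\le b_j<n$ for some positive integer $n$. Our main result is the following.

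\begin{mainthm}
There is a constant $C$ such that, in characteristic $p\gg0$, the following holds simultaneously for all $(\Delta,t)$ resolved by $(Y,D)$. Every associated point of
$$\cJ(X,\Delta,\fa^t)/\tau(X,\Delta,\fa^t)$$
is the generic point of $\pi(S)$ for a stratum $S\ne Y$ such that every $D_j$ containing $S$ is $C/p$-critical. In particular, the two ideals are equal if no $D_j$ is $C/p$-critical.
\end{mainthm}

The coefficients may depend on $p$, and $p$ may divide their denominators. If $(\Delta,t)$ is fixed, then no $D_j$ is $C/p$-critical for large $p$, and we recover the theorems of Takagi and of Hara and Yoshida. The theorem also gives information for the critical coefficients, where the equality can fail. For instance, it implies that the F-singularities of all these triples are constant along a stratification defined in characteristic zero.

\begin{maincor}
In characteristic $p\gg0$, the associated points of all the sheaves $\cO_X/\tau(X,\Delta,\fa^t)$, for $(\Delta,t)$ resolved by $(Y,D)$, are among the generic points of the $\pi(S)$. If two points of $X$ lie on the same sets $\pi(S)$, then the same inclusions among these test ideals hold at both points, and $\tau=\cJ$ holds at both points for the same $(\Delta,t)$.
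\end{maincor}

The critical coefficients cannot be excluded from the statement for any prime, the order $1/p$ is optimal, and $C$ cannot be bounded in terms of $\dim X$ (Example \ref{ex:sharp}). Our constant and our bound on $p$ are not effective. We also do not decide whether the equality holds at the finitely many points left by the theorem. That is an arithmetic question: the conjecture that, for one ideal, it holds for all exponents at a dense set of primes is equivalent to the weak ordinarity conjecture \cite{MS}, \cite{Mu1}.

The proof in \cite{Ta} rests on Hara's injectivity theorem \cite{Ha1}, which needs room for an ample perturbation, and there is no such room at the critical coefficients. We argue differently. An unexpected associated prime is turned into a point of a curve at which a Hasse--Witt map vanishes to high order. We bound this order by Katz's formula for the $p$-curvature \cite{Ka} and the semistability of Hodge bundles. The use of the Gauss--Manin connection to bound the vanishing of Hasse invariants goes back to Igusa and Ogus \cite{Og}, and degree arguments with the conjugate filtration are familiar from \cite{La}, \cite{LSZ}. We also adapt the degree bound for test ideals of \cite{BMS1}, and use ultraproducts in the manner of \cite{Sch}. The statement itself is modelled on Koll\'ar's torsion-freeness theorem \cite{Ko}.

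\section{Preliminaries}

\subsection{Reduction modulo $p$}
Throughout, $k$ is an algebraically closed field of characteristic zero. Finitely many data over $k$ have a model over a finitely generated $\mZ$-subalgebra $A\subseteq k$. A statement holds \emph{in characteristic $p\gg0$} if there is a nonzero $a\in A$ such that it holds after every base change $s:A\to\kappa=\overline{\mathbb F}_p$ with $s(a)\neq0$. We use the same letters for objects and their reductions. A quantifier placed after the phrase ``in characteristic $p\gg0$'' is understood with one and the same $a$.

For finitely many data, reduction modulo $p\gg0$ preserves smoothness, normality, irreducibility, orders of vanishing, exact sequences, higher direct images under projective morphisms, and associated primes. See \cite[\S9]{EGA}, in particular \S9.8 for the last point.

\subsection{Forms and log discrepancies}
A \emph{form} on a variety means a rational differential form of top degree. In characteristic $p$, we denote by $\Tr$ the Cartier operator on forms. It is additive, kills exact forms, and satisfies $\Tr(h^p\eta)=h\Tr(\eta)$. In local coordinates it sends $x^\alpha\dlog x_1\wedge\dots\wedge\dlog x_n$ to $x^{\alpha/p}\dlog x_1\wedge\dots\wedge\dlog x_n$ if $p$ divides $\alpha$, and to zero otherwise.

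\begin{notation}
Given nonzero rational functions $f_1,\dots,f_r$ and $c\in\mQ^r$, we put $G_c=\sum c_i\Div(f_i)$ on any normal birational model. For a form $\eta$ and a prime divisor $P$ on such a model, let
$$a_P(\eta;c)=\ord_P(\eta)+1+\ord_P(G_c).$$
\end{notation}

The local formula for $\Tr$ gives
\begin{equation}\label{eq:order}
a_P(\Tr\eta;c)\ge \frac1p\,a_P(\eta;pc).
\end{equation}
Replacing $c$ by $c+\nu$ with $\nu\in\mZ^r$ amounts to multiplying the source and the target of $\Tr$ by $f^{-p\nu}$ and $f^{-\nu}$. This will allow us to assume that $c\in[0,1)^r$.

\begin{lem}\label{lem:disc}
Let $E\le D$ be reduced simple normal crossing divisors on a smooth variety $Z$, and let $0\le\varepsilon\le1$. Suppose that $a_P(\eta;c)$ is at least $0$ for the components $P$ of $E$, at least $\varepsilon$ for the other components of $D$, and at least $1$ for all other prime divisors on $Z$. Then $a_P(\eta;c)\ge0$ for every divisor $P$ over $Z$, and $a_P(\eta;c)\ge\varepsilon$ unless the center of $P$ is a stratum of $E$.
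\end{lem}
\begin{proof}
We have $\Div(\eta)+G_c\ge-\varepsilon E-(1-\varepsilon)D$. Hence $a_P(\eta;c)$ is at least $\varepsilon\, a(P;Z,E)+(1-\varepsilon)a(P;Z,D)$, where $a(P;Z,\cdot)$ denotes the log discrepancy. Both log discrepancies are nonnegative integers, and the first vanishes only if the center of $P$ is a stratum of $E$.
\end{proof}

\subsection{Test ideals and multiplier ideals}
Let $X=\Spec R$ be a normal variety over $\kappa$. Fix a nonzero form $\eta_0$ and put $K_X=\Div(\eta_0)$. For a $\mQ$-divisor $\Gamma$, let $R(\Gamma)=\{h\mid\Div(h)+\Gamma\ge0\}$. Given $(\Delta,t)$, an ideal $I$ and $q=p^e$, define an ideal $\cC_e(I)$ by
$$\cC_e(I)\,\eta_0=\Tr^e\Bigl(R\bigl(-(q-1)(K_X+\Delta)\bigr)\prod_i\fa_i^{\lceil(q-1)t_i\rceil}\,I\,\eta_0\Bigr).$$
We have $\cC_e(\cC_{e'}(I))\subseteq\cC_{e+e'}(I)$.

\begin{defn}
The \emph{test ideal} $\tau=\tau(X,\Delta,\fa^t)$ is the smallest nonzero ideal with $\cC_e(\tau)\subseteq\tau$ for all $e\geq 1$. With the notation of the introduction, the \emph{multiplier ideal} is $\cJ=\cJ(X,\Delta,\fa^t)=\pi_*\cO_Y(-\lfloor B\rfloor)$, in any characteristic.
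\end{defn}

The ideal $\tau$ exists, and agrees with the ideal defined by tight closure in \cite{Ta}; see \cite[Theorem 6.3]{Sc} and \cite[Theorem 2.8]{Ta}. By minimality,
\begin{equation}\label{eq:fixed}
\tau=\sum_{e\ge e_0}\cC_e(\tau)\qquad\text{for every }e_0\geq 1 .
\end{equation}
A function $h$ lies in $\cJ$ if and only if $\ord_P(h)+1>\ord_P(B)$ for all prime divisors $P$ on $Y$. By \eqref{eq:order}, this condition is preserved by $\cC_e$. Hence $\tau\subseteq\cJ$, as in \cite[Theorem 2.13]{Ta}.

\subsection{Hodge bundles}
Let $g:(V,\Theta)\to(T,\Sigma)$ be a projective log smooth morphism of relative dimension $n$, and $\Omega^b$ the sheaf of relative logarithmic $b$-forms. Cup product with the Kodaira--Spencer class defines the Higgs field $\theta$ on $\bigoplus_bR^{n-b}g_*\Omega^b$. We use three known results.
\begin{itemize}
\item[(H1)] If $T$ is a smooth curve in characteristic zero and the fibers are reduced, then every $R^ag_*\Omega^b$ is locally free \cite[\S7]{IKN}.
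\item[(H2)] If moreover $T$ is projective, $V$ is smooth and $\Theta$ has simple normal crossings, then every $\theta$-stable subsheaf of $\bigoplus_bR^{n-b}g_*\Omega^b$ has degree $\le0$. Indeed, the weight filtration makes this Higgs bundle an iterated extension of the Higgs bundles of polarized variations of Hodge structure with unipotent local monodromy \cite[\S5]{SZ}, and these are polystable of degree zero \cite{Si}.
\item[(H3)] Suppose that $T$ is smooth over $\kappa$, that $g$ is smooth and that $\Theta$ has relative simple normal crossings. Suppose that the $R^ag_*\Omega^b$ are locally free and the Hodge spectral sequence degenerates. Then the conjugate spectral sequence, whose terms are $F^*R^ag_*\Omega^b$, degenerates. The Gauss--Manin connection induces the canonical connection on these terms. Its $p$-curvature lowers the conjugate filtration by one step and induces $\pm F^*\theta$ \cite[2.3.2, 3.1, 3.2]{Ka}.
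\end{itemize}

\section{Images of the Cartier operator}

In this section we study submodules of the form $\Tr(N)$. We first work over a line, and then reduce the general case to this one.

\subsection{An estimate over a line}

\begin{notation}
Let $U$ be a nonempty open subset of a torus over $k$ with coordinates $z_1,\dots,z_s$, and let $T=\mP^1\times U$, with coordinate $z_0$ on $\mP^1$. Let $\Sigma\subset T$ be a divisor, \'etale over $U$, containing $\{z_0=0\}$ and $\{z_0=\infty\}$. Let $g:V\to T$ be a projective surjective morphism of relative dimension $n$ from a variety which is smooth over $U$. Let $\Theta$ be a reduced divisor with relative simple normal crossings over $U$, containing $g^{-1}(\Sigma)$ and the supports of the $\Div(f_i)$. We assume that, over $T\setminus\Sigma$, the morphism $g$ is smooth and $\Theta$ has relative simple normal crossings. As above, $\Omega^b$ denotes relative logarithmic forms.

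Let $L$ and $K=L(z_0)$ be the function fields of $U$ and $T$. A \emph{place} $\xi$ is a closed point of $\mP^1_L$. It has a degree over $L$, a local ring $\cO_\xi$ and a uniformizer $\varpi_\xi$. We put $V_\xi=V\times_T\Spec\cO_\xi$ and denote by $F_\xi$ the divisor of $\varpi_\xi$ on $V_\xi$. The place $z_0=0$ is denoted by $0$.
\end{notation}

\begin{prop}\label{prop:line}
There is a constant $C_0$ such that, in characteristic $p\gg0$, the following holds for every $c\in\mQ^r$ and every subset
$$\cN\subseteq H^0(V,\omega_V(\Theta+\lfloor G_{pc}\rfloor)).$$
If $\eta\in\Tr(K\cN)$ and $a_P(\eta;c)\ge C_0/p$ for all components $P$ of $F_0$, then $\eta\in\Tr(\cO_0\cN)$.
\end{prop}

Here $K\cN$ and $\cO_0\cN$ denote linear spans. We may assume that $c\in[0,1)^r$. The \emph{type} of $c$ consists of the chains of divisors $\lfloor G_c-\beta F_\xi\rfloor$, $0\le\beta\le1$, for the places $\xi\in\Sigma$. There are only finitely many types. Put
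$$\cE=\bigoplus_bH^{n-b}(V_K,\Omega^b(\lfloor G_c\rfloor)),\qquad
\cE_\xi(\beta)=\bigoplus_bH^{n-b}(V_\xi,\Omega^b(\lfloor G_c-\beta F_\xi\rfloor))$$
for $\beta\in\mR$. Let $\theta:\cE\to\cE$ be cup product with the Kodaira--Spencer class of $\partial/\partial z_0$, and let $\rho\geq 1$ be an upper bound for $\dim_K\cE$ over all types.

By part (1) of the next lemma, the $\cE_\xi(\beta)$ form a decreasing chain of lattices in $\cE$, with $\cE_\xi(\beta+1)=\varpi_\xi\cE_\xi(\beta)$. Put $w_\xi(v)=\max\{\beta\mid v\in\cE_\xi(\beta)\}$. A basis $(v_i)$ is \emph{orthogonal} if
$$w_\xi\Bigl(\sum\lambda_iv_i\Bigr)=\min_i\bigl(\ord_\xi\lambda_i+w_\xi(v_i)\bigr).$$
Every subspace has an orthogonal basis which extends to one of $\cE$. Using orthogonal bases, we extend $w_\xi$ to the Frobenius pullback $F^*\cE=K\otimes_{F,K}\cE$, with $w_\xi(1\otimes v)=p\,w_\xi(v)$, and to exterior powers. The value of $w_\xi$ on a wedge product is at least the sum of its values on the factors. For a subspace $\cG\subseteq\cE$, define
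$$\deg\cG=\sum_\xi\deg(\xi)\,w_\xi(\delta),\qquad 0\ne\delta\in\det\cG .$$
This does not depend on $\delta$, by the product formula. The corresponding sum for $F^*\cG$ is $p\deg\cG$.

\begin{lem}\label{lem:higgs}
In characteristic zero and in characteristic $p\gg0$, the following hold for every $c$.
\begin{enumerate}
\item All the $\cO_\xi$-modules $H^a(V_\xi,\Omega^b(\lfloor G_c-\beta F_\xi\rfloor))$ are torsion-free.
\item Every $\theta$-stable subspace $\cG\subseteq\cE$ has $\deg\cG\le0$.
\end{enumerate}
\end{lem}
\begin{proof}
We begin in characteristic zero, and extend scalars from $L$ to $\overline L$. Choose $N_1\geq 1$ with $N_1c\in\mZ^r$, and a positive integer $N_2$ divisible by $N_1$ times the multiplicity of each component of $g^*\Sigma$. Let $T'\to\mP^1$ be obtained by adjoining $N_2$-th roots of $z_0-\sigma$ for all finite $\sigma\in\Sigma$. It has ramification index $N_2$ over $\Sigma$ and is \'etale elsewhere. Let $V'$ be obtained from $V\times_{\mP^1}T'$ by adjoining an $N_1$-th root $\varphi$ of $\prod f_i^{N_1c_i}$ and normalizing; it may be disconnected. Then $V'\to V$ is an abelian log \'etale cover, and $V'\to T'$ is log smooth with reduced fibers.

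For $\xi\in\Sigma$ and $\beta\in N_2^{-1}\mZ$, multiplication by $\varphi\varpi_\xi^{-\beta}$ identifies $\Omega^b(\lfloor G_c-\beta F_\xi\rfloor)$ with an eigensheaf of the direct image of the relative logarithmic $b$-forms of $V'$. Here we take $\varpi_\xi=z_0-\sigma$ or $1/z_0$. Other values of $\beta$ give no new divisors. For $\xi\notin\Sigma$ the same holds with $\beta=0$, which suffices. Thus (1) follows from (H1).

By semistable reduction \cite[Theorem 7.17]{KM}, there are a finite cover $T''\to T'$ and a resolution $V''$ of $V'\times_{T'}T''$ to which (H2) applies, the boundary being the preimage of $\Theta$ together with finitely many fibers. Let $K''$ be the function field of $T''$. Pullback followed by multiplication by $\varphi$ gives maps
\begin{equation}\label{eq:embed}
H^a(V_K,\Omega^b(\lfloor G_c\rfloor))\otimes_KK''\longrightarrow H^a(V''_{K''},\Omega^b)
\end{equation}
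which commute with $\theta$. They are injective. Indeed, the source is an eigenspace in a Hodge graded piece of the cohomology of the cyclic \'etale cover of $V_{K''}\setminus\Theta$ defined by $\varphi$ \cite[\S3]{EV}, and pullback by a proper birational morphism of smooth varieties is injective and strict for the Hodge filtration. If $w_\xi(v)=\beta$, then $\varphi\varpi_\xi^{-\beta}v$ is a regular section of the Hodge bundle of $V''$ at the points over $\xi$. Apply this to an orthogonal basis of $\cG$ at each place. We find that the subbundle spanned by the image of $\cG$ has degree at least $\deg(T''/\mP^1)\deg\cG$. So (2) follows from (H2).

We pass to characteristic $p$. Assertion (1) is the local freeness of the higher direct images of finitely many sheaves, so it is preserved. For (2), note that each type determines a vector bundle $\bigoplus_b R^{n-b}g_*\Omega^b(\lfloor G_c\rfloor)$ on $\mP^1_L$, with a Higgs field and with flags at the points of $\Sigma$. The number $\deg\cG$ is the degree of the corresponding subbundle plus a sum of at most $\rho\deg\Sigma$ weights in $[0,1)$. These weights depend only on $c$ and on the dimensions in which the subbundle meets the flags. A subbundle violating (2) has degree greater than $-\rho\deg\Sigma$. Hence there are finitely many possibilities for its rank, its degree and these dimensions. For each possibility, the existence of a $\theta$-stable subbundle with these invariants on a geometric fiber is a constructible condition on the model of $U$, since the Quot scheme is of finite type. After shrinking the model, every possibility which occurs on some fiber occurs over $\overline L$. There (2) has been proved for all $c$.
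\end{proof}

In characteristic $p$, we consider the de Rham cohomology
$$H=\mathbb H^n(V_K,\Omega^\bullet(\lfloor G_{pc}\rfloor)),\qquad
\Lambda_\xi=\mathbb H^n(V_\xi,\Omega^\bullet(\lfloor G_{pc}\rfloor)).$$
The differential is the usual one, which makes sense because $G_{pc}$ is supported on $\Theta$. The space $H$ has the Gauss--Manin connection $\nabla$ and the increasing conjugate filtration $H_0\subseteq\dots\subseteq H_n=H$. A derivation of $\cO_\xi$ acts on $\Lambda_\xi$ if $\xi\notin\Sigma$, or if it preserves the ideal $(\varpi_\xi)$.

\begin{lem}\label{lem:derham}
In characteristic $p\gg0$, the following hold for every $c$.
\begin{enumerate}
\item The Cartier isomorphism identifies $\gr H$ with $F^*\cE$, with its canonical connection. If $H'\subseteq H$ is stable under $\nabla$, then $\gr H'=F^*\cG$ for a graded $\theta$-stable subspace $\cG\subseteq\cE$.
\item Each $\Lambda_\xi$ is a lattice in $H$, and $w_\xi\ge0$ on the image of $\Lambda_\xi\cap H_b$ in $\gr_bH$.
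\end{enumerate}
\end{lem}
\begin{proof}
We first compute the cohomology sheaves $\mathcal H^b$ of $\Omega^\bullet(\lfloor G_{pc}\rfloor)$ on $V_\xi$ (cf.\ \cite[Lemma 3.3]{Ha1}). If $\xi\notin\Sigma$, we may add $\xi$ to $\Sigma$ and $F_\xi$ to $\Theta$ without changing the complex. Complete $\varpi=\varpi_\xi$ to a $p$-basis $\varpi,\zeta_1,\dots,\zeta_s$ of $\cO_\xi$. \'Etale locally, $V$ has coordinates $\zeta_1,\dots,\zeta_s,x_0,\dots,x_n$ such that $\Theta$ is defined by a product of some of the $x_j$, and $\varpi=\prod x_j^{e_j}$ with $0\le e_j<p$. The coordinates $x_j$ not occurring in $\Theta$ contribute an ordinary de Rham complex as a tensor factor.

In the other $x_j$, the complex is graded by the monomials $x^\alpha$ with $\alpha_j+p\gamma_j\ge0$, where the $\gamma_j$ are the coefficients of $G_c$. In degree $\alpha$, the differential is the wedge product with $\sum\alpha_j\dlog x_j$, modulo the relation $\sum e_j\dlog x_j=0$. So this part is acyclic unless $\alpha=ie+p\alpha'$ with $0\le i<p$, and in that case its differential is zero. The condition on $\alpha$ then reads $\alpha'_j+\lfloor\gamma_j+ie_j/p\rfloor\ge0$. Writing $\mathsf C^{-1}$ for the inverse Cartier operator, we obtain
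\begin{equation}\label{eq:cartier}
\mathcal H^b=\bigoplus_{0\le i<p}\ \bigoplus_{0\le\lambda_1,\dots,\lambda_s<p}\varpi^i\zeta^\lambda\,\mathsf C^{-1}\Omega^b\bigl(\lfloor G_c+\tfrac ipF_\xi\rfloor\bigr).
\end{equation}

In particular, on $V_K$ the subcomplex $\Omega^\bullet(p\lfloor G_c\rfloor)$ is quasi-isomorphic to the whole complex, and it depends only on the type of $c$. Choose one representative of each type, and reduce its family $V''$ modulo $p\gg0$, over a finite separable extension $K''$ of $K$. Pullback followed by multiplication by $\varphi^p$ maps $\Omega^\bullet(p\lfloor G_c\rfloor)$ to the logarithmic de Rham complex of $V''_{K''}$. It does the same for absolute forms, so it respects the connections. On the $E_2$-terms of the conjugate spectral sequences it is the Frobenius pullback of \eqref{eq:embed}, hence injective. Thus the conclusions of (H3) for $V''_{K''}$ hold for $H$ as well.

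If $H'$ is stable under $\nabla$, then $\gr H'$ is stable under the canonical connection, so $\gr H'=F^*\cG$ by Cartier descent. Since $H'$ is also stable under the $p$-curvature, $\cG$ is $\theta$-stable. This proves (1).

By \eqref{eq:cartier} and Lemma \ref{lem:higgs} (1), each $H^a(V_\xi,\mathcal H^b)$ injects into $H^a(V_K,\mathcal H^b)$. Hence the conjugate spectral sequence degenerates over $\cO_\xi$ too, and $\Lambda_\xi\to H$ is injective and strictly compatible with the filtrations. Its graded pieces consist of sums of elements $\varpi^i\zeta^\lambda\otimes v$ with $w_\xi(v)\ge-i/p$. This proves (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:line}]
Let $C_0$ be $\rho^2\deg\Sigma$ times the largest multiplicity of a component of $F_0$. Put $\vartheta_i=z_i\,\partial/\partial z_i$ and $\vol=\dlog z_0\wedge\dots\wedge\dlog z_s$. We identify a form $\alpha\wedge\vol$ on $V$ with the relative form $\alpha$. Then $\eta$ lies in the summand $b=n$ of $\cE$, by \eqref{eq:order}, and the hypothesis gives
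\begin{equation}\label{eq:deep}
w_0(1\otimes\eta)=p\,w_0(\eta)\ge\rho^2\deg\Sigma .
\end{equation}

(Step 1) Define $\mathsf c:K\to K$ by $\mathsf c(\lambda)\vol=\Tr(\lambda\vol)$. Then $\mathsf c(1)=1$ and $\mathsf c\circ\vartheta_i=0$. If $h\in H$ has image $\sum\lambda_j\otimes v_j$ in $\gr_nH$, put $\Phi(h)=\sum\mathsf c(\lambda_j)v_j$. The absolute Cartier operator is the relative one followed by that of the base. Hence $\Phi([\alpha])=\Tr(\alpha)$ for the class $[\alpha]\in H$ of any $\alpha\in K\cN$. Since $\Phi\circ\nabla_{\vartheta_i}=0$, we also have
\begin{equation}\label{eq:parts}
\Phi(\lambda\nabla_{\vartheta_i}h)=-\Phi(\vartheta_i(\lambda)h)\qquad(\lambda\in K).
\end{equation}

(Step 2) Let $H'\subseteq H$ be the smallest $\nabla$-stable subspace containing the classes of the elements of $\cN$, and write $\gr H'=F^*\cG$. We may assume that $H'\neq 0$. The spans of the derivatives of order $\leq j$ of these classes increase strictly with $j$ until they reach $H'$. So $H'$ has a basis $(h_j)$, each member of which is obtained from such a class by applying fewer than $\rho$ operators $\nabla_{\vartheta_i}$. Put $\Lambda'_\xi=\sum_j\cO_\xi h_j$.

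Let $\Sigma^\circ=\Sigma\setminus\{0,\infty\}$. At a place $\xi\notin\Sigma^\circ$, the form $\vol$ generates $\omega_T(\Sigma)$ and the $\vartheta_i$ act on $\Lambda_\xi$, so $\Lambda'_\xi\subseteq\Lambda_\xi$. At $\xi\in\Sigma^\circ$, the same is true of $\varpi_\xi^{-1}\vol$ and the $\varpi_\xi\vartheta_i$, so $\Lambda'_\xi\subseteq\varpi_\xi^{-\rho}\Lambda_\xi$.

Let $\delta\in\det F^*\cG$ be the image of $\bigwedge_jh_j$ under $\det H'\cong\det\gr H'$. For each $\xi$, the lattice $\Lambda'_\xi$ has a basis adapted to the conjugate filtration, and $\delta$ is a unit times the wedge product of the leading terms of this basis. By Lemma \ref{lem:derham} (2), we get $w_\xi(\delta)\ge-\rho^2$ for $\xi\in\Sigma^\circ$, and $w_\xi(\delta)\ge0$ for all other $\xi$. On the other hand,
$$\sum_\xi\deg(\xi)\,w_\xi(\delta)=p\deg\cG\le0$$
by Lemma \ref{lem:higgs} (2). Therefore $w_0(\delta)\le\rho^2\deg\Sigma$.

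(Step 3) We have $\eta\in\Tr(K\cN)\subseteq\Phi(H')\subseteq\cG$, so $1\otimes\eta\in\gr_nH'$. Let $(h'_j)$ be an adapted basis of $\Lambda'_0$, with leading terms $\bar h'_j$. Write $1\otimes\eta=\sum\lambda_j\bar h'_j$; only leading terms lying in $\gr_n$ occur. If we replace $\bar h'_j$ by $1\otimes\eta$ in the wedge product of all the leading terms, we get a unit times $\lambda_j\delta$. All the other factors have $w_0\ge0$. Hence, by \eqref{eq:deep} and (Step 2),
$$\ord_0(\lambda_j)\ge w_0(1\otimes\eta)-w_0(\delta)\ge0 .$$
Thus $h=\sum\lambda_jh'_j$ lies in $\Lambda'_0$, and $\Phi(h)=\eta$. Finally, the $\vartheta_i$ preserve $\cO_0$, so \eqref{eq:parts} shows that $\Phi(\Lambda'_0)\subseteq\Tr(\cO_0\cN)$.
\end{proof}

\subsection{Associated primes}

\begin{notation}
Let $R$ be a domain of positive dimension, generated over $k$ by $x_1,\dots,x_m$ and not necessarily normal. Let $\pi:Y\to\Spec R$ be a projective resolution, $D=\sum D_j$ a reduced simple normal crossing divisor, and $f_1,\dots,f_r$ nonzero rational functions. We call $c\in\mQ^r$ \emph{admissible} if the divisor $G_c$ on $Y$ has integer coefficients outside $D$. In this case $pc$ is admissible too, and we put
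$$M_c=H^0(Y,\omega_Y(D+\lfloor G_c\rfloor)).$$
It consists of the forms with $a_P(\eta;c)\ge0$ for the components $P$ of $D$, and $a_P(\eta;c)>0$ for the other prime divisors on $Y$. By \eqref{eq:order}, $\Tr(M_{pc})\subseteq M_c$.

Choose a smooth projective compactification $\overline Y$ on which $(x_1,\dots,x_m)$ extends to a morphism to $\mP^m$. The pullback $D_\infty$ of the hyperplane at infinity has support $\overline Y\setminus Y$. We arrange that the union $\overline D$ of this support and the closure of $D$ has simple normal crossings. The \emph{$c$-degree} of a form $\eta$ is the maximum of $-a_P(\eta;c)/\ord_P(D_\infty)$ over the components $P$ of $D_\infty$.
\end{notation}

\begin{lem}[cf.\ \cite{BMS1}]\label{lem:degree}
In characteristic $p$, let $N$ be the $R$-module generated by a set $\cN$ of forms of $pc$-degree at most $\ell$. Then $\Tr(N)$ is generated by the forms $\Tr(x^\nu\alpha)$ with $\alpha\in\cN$ and $0\le\nu_i<p$, and these have $c$-degree at most $m+(\ell-m)/p$.
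\end{lem}
\begin{proof}
These monomials $x^\nu$ generate $R$ over $R^p$, and $x^\nu\alpha$ has $pc$-degree at most $\ell+m(p-1)$. Now apply \eqref{eq:order}.
\end{proof}

\begin{thm}\label{thm:key}
There is a constant $C$ such that the following holds in characteristic $p\gg0$. Let $c$ be admissible, and let $N\subseteq M_{pc}$ be a submodule generated by forms of $pc$-degree at most $m+1$. Let $D^\circ\le D$ be a reduced divisor, and put $M=H^0(Y,\omega_Y(D^\circ+\lfloor G_c\rfloor))$. Let $E$ be the sum of those components of $D^\circ$ along which the fractional part of $G_c$ is at most $C/p$. Then every associated prime of
$$(M+\Tr(N))/\Tr(N)$$
is the ideal of $\pi(S)$ for a stratum $S$ of $E$.
\end{thm}
\begin{proof}
We may restrict to $c\in[0,1)^r$. Then there are only finitely many divisors $\lfloor G_c\rfloor$ on $\overline Y$. Fix a model over $A$, and suppose that no constant $C$ works.

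(Step 1) We first transfer the counterexamples to characteristic zero. For each $i=(C_i,a_i)\in\mN\times(A\setminus\{0\})$, choose a homomorphism $A\to\kappa_i$ not killing $a_i$, and a counterexample $(c_i,N_i,D_i^\circ)$ over $\kappa_i$ for the constant $C_i$. Let $p_i$ be the characteristic of $\kappa_i$, and $\cN_i$ a generating set of $N_i$ as in the statement. Take an ultrafilter containing all the sets $\{i\mid C_i\ge C,\ a\text{ divides }a_i\}$, for $C\in\mN$ and $0\neq a\in A$. The words ``almost all $i$'' refer to it.

The ultraproduct $\mK$ of the $\kappa_i$ is an algebraically closed field of characteristic zero containing $A$. A finitely generated $A$-subalgebra of $\mK$ maps to $\kappa_i$ for almost all $i$, by taking the $i$-th coordinates of its generators, and a given nonzero element has nonzero image for almost all $i$. Hence a statement about data over $\mK$ which holds in characteristic $p\gg0$ holds over $\kappa_i$ for almost all $i$. From now on we work over $\mK$.

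The divisors $\lfloor G_{c_i}\rfloor$, $D^\circ_i$ and $E$ are the same for almost all $i$. We denote the first two by $\lfloor G\rfloor$ and $D^\circ$; they define $M$ over $\mK$. Let $W_i$ be the $\kappa_i$-span of the forms $\Tr(x^\nu\alpha)$ with $\alpha\in\cN_i$ and $0\le\nu_j<p_i$. By Lemma \ref{lem:degree}, we have $\Tr(N_i)=RW_i$, and $W_i$ lies in the reduction of the finite-dimensional space
$$H^0\bigl(\overline Y,\omega_{\overline Y}(\overline D+\lfloor G\rfloor+(m+1)D_\infty)\bigr).$$
Taking the ultraproduct of bases, we find a subspace $W$ over $\mK$ which reduces to $W_i$ for almost all $i$. Associated primes commute with reduction. Therefore there is $v\in M$ such that
$$\fq=(RW:v)$$
is a prime ideal which is not the ideal of $\pi(S)$ for any stratum $S$ of $E$. In particular $\fq\ne0$.

(Step 2) We construct a family over a line. Let $d=\dim R/\fq$, and choose $y_1,\dots,y_d\in R$ algebraically independent modulo $\fq$. By prime avoidance, choose $y_0\in\fq$ such that, for every stratum $S$ of $E$, the function $y_0$ vanishes on $\pi(S)$ only if $\pi(S)\subseteq\Spec R/\fq$. Then $y_0\neq0$, the elements $y_0,\dots,y_d$ are algebraically independent, and
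\begin{equation}\label{eq:contract}
\fq\cap\mK[y_0,\dots,y_d]=(y_0).
\end{equation}
Write $y_0v=\sum r_jw_j$, where $w_j\in W$ and the $r_j$ are polynomials in $x$ of degree at most $\ell_0$. Choose an integer $\ell\ge m+1+2\ell_0$ such that $v$ has $c$-degree at most $\ell-1$ for all $c\in[0,1)^r$.

Let $Q=\sum_{|\mu|\le\ell}u_\mu x^\mu$ be the generic polynomial of degree $\ell$, and $\mA$ the affine space with coordinates $u_\mu$. On $\overline Y\times\mA$ we have $\Div(Q)=\cQ-\ell D_\infty$, where $\cQ$ is a vector subbundle of corank one over $\overline Y$. So $\overline D+\cQ$ has simple normal crossings. For a form $\alpha$ on $Y$, put
$$\alpha^\sharp=Q^{-1}\alpha\wedge\bigwedge_\mu du_\mu .$$
Consider the dominant rational map from $\overline Y\times\mA$ given by $z_0=y_0$ and $(z_1,\dots,z_s)=(y_1,\dots,y_d,(u_\mu))$. Resolve the closure of its graph, choose $\Sigma$ by generic smoothness, resolve the fibers over $\Sigma$, and shrink $U$. We obtain a family $g:(V,\Theta)\to(\mP^1\times U,\Sigma)$ as in Proposition \ref{prop:line}, with a birational morphism $V\to\overline Y\times\mA$, such that $\Theta$ contains the exceptional divisors and the preimage of $\overline D+\cQ$. Let $C_0$ be the constant of this family. In what follows $i$ is almost any index, and $p=p_i$.

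(Step 3) We check the conditions on orders. Since $\ell\ge m+1$, the first assertion of Lemma \ref{lem:disc}, for the divisor $\overline D+\cQ$, gives
$$\cN_i^\sharp\subseteq H^0(V,\omega_V(\Theta+\lfloor G_{pc_i}\rfloor)).$$
Put $\varepsilon=\min\{1,C_i/p\}$, so that $\varepsilon\ge C_0/p$. The form $v^\sharp$ satisfies the hypothesis of Lemma \ref{lem:disc} for $c_i$, $\varepsilon$ and $E+\cQ\le\overline D+\cQ$, where $E$ stands for its closure. This follows from the definition of $E$ along $D$, and from the choice of $\ell$ along $D_\infty$.

Let $P$ be a component of $F_0$, and suppose that its center is a stratum of $E+\cQ$. Such a stratum maps onto the closure of a stratum $S\subseteq Y$ of $E$. So the center of $\ord_P$ on $\Spec R$ is the ideal $\fp$ of $\pi(S)$. Since $\ord_P(y_0)>0$, the choice of $y_0$ gives $\fp\supseteq\fq$. Since $P$ dominates $U$, the elements $y_1,\dots,y_d$ are algebraically independent modulo $\fp$. Hence $\fp=\fq$, contrary to (Step 1). We conclude that $a_P(v^\sharp;c_i)\ge C_0/p$ for every component $P$ of $F_0$.

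(Step 4) We show that $v^\sharp\in\Tr(K\cN_i^\sharp)$ over $\kappa_i$. A monomial $x^\nu$ of degree at most $\ell(p-1)$ can be written as $\prod_\mu(x^\mu)^{\lambda_\mu}$ with $\sum\lambda_\mu=p-1$. Expanding the numerator of $Q^{-1}=Q^{p-1}/Q^p$, we get
$$\Tr\Bigl(\prod_\mu u_\mu^{p-1-\lambda_\mu}\,\alpha^\sharp\Bigr)=\frac{(p-1)!}{\prod_\mu\lambda_\mu!}\,\Tr(x^\nu\alpha)^\sharp ,$$
and the coefficient is nonzero. Now $r_j\Tr(x^\nu\alpha)=\Tr(r_j^px^\nu\alpha)$ and $\ell_0p+m(p-1)\le\ell(p-1)$. So $y_0v$ is a $\kappa_i$-linear combination of forms $\Tr(x^\nu\alpha)$ with $\alpha\in\cN_i$ and $|\nu|\le\ell(p-1)$. Thus $y_0v^\sharp$ lies in the $K$-vector space $\Tr(K\cN_i^\sharp)$, and so does $v^\sharp$.

(Step 5) Proposition \ref{prop:line} now gives $v^\sharp\in\Tr(\cO_0\cN_i^\sharp)$, where $\cO_0$ is the localization of $\kappa_i[y,u]$ at $(y_0)$. Hence there is a polynomial $h\in\kappa_i[y,u]$, not divisible by $y_0$, with
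$$hv^\sharp\in\Tr(\kappa_i[y,u]\,\cN_i^\sharp)\subseteq\kappa_i[u]\,\Tr(N_i)^\sharp .$$
Some coefficient $h'\in\kappa_i[y]$ of $h$, regarded as a polynomial in $u$, is not divisible by $y_0$. Comparing coefficients, we get $h'v\in\Tr(N_i)=RW_i$. So $h'$ lies in the reduction of $\fq$. This contradicts the reduction of \eqref{eq:contract}.
\end{proof}

\section{Main Theorem}

We return to $X$, $\fa_1,\dots,\fa_l$ and $\pi:(Y,D)\to X$ as in the introduction.

\begin{thm}\label{thm:main}
There is a constant $C$ such that, in characteristic $p\gg0$, the following holds simultaneously for all $(\Delta,t)$ resolved by $(Y,D)$. Every associated point of
$$\cJ(X,\Delta,\fa^t)/\tau(X,\Delta,\fa^t)$$
is the generic point of $\pi(S)$ for a stratum $S\ne Y$ such that every $D_j$ containing $S$ is $C/p$-critical. In particular, the two ideals are equal if no $D_j$ is $C/p$-critical.
\end{thm}
\begin{proof}
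Fix a nonzero form $\eta_0$, and use it to define $K_X$ and $K_Y$. The $\mQ$-Cartier divisors in the span of $K_X$ and the $\pi_*D_j$ form a finite-dimensional $\mQ$-vector space. Passing to a finite open cover, we may assume that $X=\Spec R$ and that there are rational functions $f_1,\dots,f_r$ such that every $K_X+\Delta$ under consideration has the form $-\sum c_i\Div(f_i)$ with $c\in\mQ^r$.

(Step 1) We use the Rees algebra to treat the ideals as principal divisors. Let
$$R'=R[\fa_1u_1,\dots,\fa_lu_l],\qquad Y'=\Spec_Y\bigoplus_{\nu\in\mN^l}\cO_Y\Bigl(-\sum\nu_iZ_i\Bigr)u^\nu .$$
Then $Y'$ is the total space of a sum of $l$ line bundles on $Y$, and $Y'\to\Spec R'$ is a projective resolution. We denote divisors on $Y$ and their pullbacks to $Y'$ by the same letters. Let $Y_1,\dots,Y_l\subset Y'$ be the coordinate hyperplanes, so that $\Div(u_i)=Y_i-Z_i$. Put $D'=D+\sum Y_i$ and $\eta'=\eta_0\wedge\dlog u_1\wedge\dots\wedge\dlog u_l$.

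Apply Theorem \ref{thm:key} to $R'$, $Y'$, $D'$ and the functions $f_1,\dots,f_r,u_1,\dots,u_l$. This fixes $C$ and the meaning of $p\gg0$, independently of $(\Delta,t)$. We denote by $m$ the number of chosen generators of $R'$.

Now fix a reduction and any $(\Delta,t)$, and put $c'=(c,t)$. On $Y'$ we have
\begin{equation}\label{eq:crepant}
\Div(\eta')+G_{c'}=-B+\sum(t_i-1)Y_i .
\end{equation}
In particular $c'$ is admissible. Let $D^\circ$ be the sum of the $Y_i$ and of those $D_j$ for which $b_j$ is positive and not an integer. Let $M=H^0(Y',\omega_{Y'}(D^\circ+\lfloor G_{c'}\rfloor))$. For $h\in\cJ$, formula \eqref{eq:crepant} shows that $a_P(h\eta';c')\ge0$ for the components $P$ of $D^\circ$, and $a_P(h\eta';c')\ge1$ for all other prime divisors on $Y'$. Hence $\cJ\eta'\subseteq M$.

(Step 2) For $q=p^e$, let $N_e$ be the $\mZ^l$-graded $R'$-module generated by
$$R\bigl(-(q-1)(K_X+\Delta)\bigr)\,\tau\,u^{-\lceil(q-1)t\rceil}\eta' .$$
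We claim that, for all large $e$, the module $\Tr^{e-1}(N_e)$ is contained in $M_{pc'}$ and is generated by forms of $pc'$-degree at most $m+1$. How large $e$ must be may depend on $p$ and $(\Delta,t)$.

Since $c$ is rational, $R(-(q-1)(K_X+\Delta))$ is $f^{-\lfloor qc\rfloor}$ times one of finitely many fractional ideals. So $N_e$ is generated by $f^{-\lfloor qc\rfloor}u^{-\lfloor qt\rfloor}$ times forms taken from a finite set independent of $e$. Therefore there is a number $\ell$, independent of $e$, such that these generators have $qc'$-degree at most $\ell$, and $a_P(\alpha;qc')\ge-\ell$ for all $\alpha\in N_e$ and all components $P$ of $D'$. For the other prime divisors $P$ on $Y'$, we have $a_P(\alpha;qc')\geq 1$ by \eqref{eq:crepant}.

By \eqref{eq:order}, the number $a_P(\Tr^{e-1}\alpha;pc')$ is at least $-\ell/p^{e-1}$ for $P$ in $D'$, and is positive for the other $P$. It lies in the discrete set $\ord_P(G_{pc'})+\mZ$, so for large $e$ it is nonnegative along $D'$. By repeated use of Lemma \ref{lem:degree}, the module $\Tr^{e-1}(N_e)$ is generated in $pc'$-degree at most $m+(\ell-m)/p^{e-1}$. This proves the claim.

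(Step 3) For large $e_0$, the module $N=\sum_{e\ge e_0}\Tr^{e-1}(N_e)$ thus satisfies the hypothesis of Theorem \ref{thm:key}. The map $\Tr^e$ sends $u$-degree $q\nu$ to $u$-degree $\nu$, and kills the degrees not divisible by $q$. Hence $\Tr(N)$ is graded, and by \eqref{eq:fixed} its part of degree zero is
$$\sum_{e\ge e_0}\cC_e(\tau)\,\eta'=\tau\eta' .$$
Multiplication by $\eta'$ therefore embeds $\cJ/\tau$ into $(M+\Tr(N))/\Tr(N)$ as an $R$-module.

The associated primes over $R$ of a finitely generated $R'$-module are the contractions of its associated primes over $R'$. So every associated prime of $\cJ/\tau$ defines the image in $X$ of a stratum $S'$ of the divisor $E\le D^\circ$ of Theorem \ref{thm:key}. By \eqref{eq:crepant}, the fractional part of $G_{c'}$ along $D_j$ is $\lceil b_j\rceil-b_j$. Hence the $D_j$ occurring in $E$ are $C/p$-critical. The stratum $S'$ maps onto a stratum $S\subseteq Y$ of the sum of these $D_j$. Finally $S\ne Y$, because $\cJ/\tau$ is a torsion module.
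\end{proof}

\begin{cor}\label{cor:strata}
In characteristic $p\gg0$, the associated points of all the sheaves $\cO_X/\tau(X,\Delta,\fa^t)$, for $(\Delta,t)$ resolved by $(Y,D)$, are among the generic points of the $\pi(S)$. If two points of $X$ lie on the same sets $\pi(S)$, then the same inclusions among these test ideals hold at both points, and $\tau=\cJ$ holds at both points for the same $(\Delta,t)$.
\end{cor}
\begin{proof}
The ideal $\cJ$ is the intersection of the primary ideals $\{h\in\cO_X\mid\ord_{D_j}(h)\ge\lfloor b_j\rfloor\}$ with $b_j\geq 1$. So the associated points of $\cO_X/\cJ$ are generic points of sets $\pi(D_j)$, and the first assertion follows from Theorem \ref{thm:main}. For any ideal sheaf $I$, the locus where $I\not\subseteq\tau$ is the support of the subsheaf $(I+\tau)/\tau$ of $\cO_X/\tau$. It is therefore a union of sets $\pi(S)$. Take for $I$ another test ideal, or $\cJ$.
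\end{proof}

In particular, two such points have the same local F-pure thresholds and the same local F-jumping numbers. We also obtain a uniform version of the correspondence between klt and strongly F-regular pairs \cite[Corollary 3.4]{Ta}.

\begin{cor}
In characteristic $p\gg0$, the following hold.
\begin{enumerate}
\item For every klt triple $(X,\Delta,\fa^t)$ resolved by $(Y,D)$, the locus where it is not strongly F-regular is a union of sets $\pi(S)$ with $S\ne Y$, such that every $D_j$ containing $S$ has log discrepancy at most $C/p$.
\item Suppose that a klt pair $(X,\Delta)$ and one nonzero proper ideal $\fa$ are fixed in characteristic zero, and let $\lambda$ be the log canonical threshold. For every rational $t\in[0,\lambda)$, the locus where $(X,\Delta,\fa^t)$ is not strongly F-regular is a union of reductions of log canonical centers of $(X,\Delta,\fa^\lambda)$.
\end{enumerate}
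\end{cor}
\begin{proof}
For a klt triple we have $\cJ=\cO_X$ and $b_j<1$, and $\tau$ defines the locus in question. So (1) follows from Theorem \ref{thm:main}. In (2), if the log discrepancy of $D_j$ is at most $C/p$ for the exponent $t$, then the same is true for the exponent $\lambda$. For large $p$, the latter log discrepancy is therefore zero.
\end{proof}

\begin{rem}
We computed $\cJ$ on the reduction of $Y$. In characteristic $p\gg0$, it is also the reduction of the multiplier ideal in characteristic zero, for all $(\Delta,t)$ at once. Indeed, $\cJ\eta'$ is the part of degree zero of the module $M$ in the proof of Theorem \ref{thm:main}, and there are only finitely many such modules up to multiplication by monomials in $f$ and $u$.
\end{rem}

We close with examples showing that the form of Theorem \ref{thm:main} cannot be improved. In a polynomial ring, $\tau(\frac1p\Div(f))$ is the smallest ideal $I$ with $f\in I^{[p]}$ \cite[Lemma 2.1]{BMS2}.

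\begin{expl}\label{ex:sharp}
(1) Let $X=\mA^2$, let $\pi$ be the blow-up of the origin, and let
$$\Delta=\Bigl(1-\frac1p\Bigr)\Div(xy)+\frac1p\Div(x+y).$$
The exceptional curve has coefficient $1-1/p$ in $B$, and $\cJ=\cO_X$. Since $(xy)^{p-1}(x+y)=x^py^{p-1}+y^px^{p-1}$, we have $\tau=(x,y)$. Thus there is no prime at which $\tau=\cJ$ for all boundaries supported on these three lines, and $C/p$ cannot be replaced by $o(1/p)$.

(2) With the same $\pi$, let $d\ge3$, $p\equiv-1\pmod d$ and $n=2(p+1)/d-1$. Let $\Delta=\frac np\Div(x^d+y^d)$. The exceptional curve has coefficient $1-(d-2)/p$, and $\cJ=\cO_X$. But $(x^d+y^d)^n\in(x^p,y^p)$, so $\tau\subseteq(x,y)$. Hence $C\ge d-2$, and $C$ cannot depend only on the dimension.

(3) Let $X=\mA^3\times(\mA^1\setminus\{0,1\})$, with coordinates $x,y,z,\lambda$, and let $f=y^2z-x(x-z)(x-\lambda z)$. The blow-up of the line $W=\{x=y=z=0\}$ is a log resolution, and the sets $\pi(S)$ are $X$, $\{f=0\}$ and $W$. By Corollary \ref{cor:strata}, in characteristic $p\gg0$ no point of $W$ is associated to any $\cO_X/\tau(f^t)$, apart from the generic one. In contrast, the F-pure threshold of the restriction of $f$ to a slice $\{\lambda=\lambda_0\}$ drops from $1$ to $1-1/p$ at the $(p-1)/2$ supersingular values $\lambda_0$ \cite{BS}. So the analogue of Corollary \ref{cor:strata} for the fibers of a family is false.
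\end{expl}

\end{document}
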